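\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aco}{aco}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Banach envelopes and cubic quotients of quasi-normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton proved that the Banach envelope of a non-locally convex quasi-Banach
space with separating dual contains the spaces $\ell_1^n$ uniformly. We show
that the converse is false. Any sequence of finite-dimensional spaces forms an
unconditional decomposition of a reflexive space in which no quotient of a
subspace is such an envelope. There is even a counterexample with cotype 2 and
an unconditional basis. We also find the sharp finite-dimensional form of
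Kalton's theorem and settle the two conjectures of Kalton and Litvak. Their
conjecture on cubic quotients is true. Their conjecture on geometric hulls is
true for isomorphism constants above $16/7$ and false below.
\end{abstract}

\maketitle

\section{Introduction}

A large part of the local theory of Banach spaces survives the loss of
convexity (see \cite{GK}, \cite{KL} and the references there), and the usual
way to see this is to compare a quasi-normed space with its Banach envelope.
This paper is about the traces that non-convexity leaves on the envelope. We
determine their size in finite dimensions, and we show that in infinite
dimensions they are not enough to recognize an envelope.

We first fix the terminology. All spaces are real, and $[n]=\{1,\dots,n\}$. By
the Aoki--Rolewicz theorem \cite{KPR} we may assume that each quasi-norm is a
$p$-norm, $\|x+y\|^p\le\|x\|^p+\|y\|^p$, for some $0<p\le1$. If the dual of a
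quasi-Banach space $Y$ separates points, then the gauge of $\conv B_Y$ is a
norm, and the completion $\hat Y$ of $Y$ in this norm is the {\it Banach
envelope} of $Y$. For finite-dimensional $Y$ we put $\delta_Y=d(Y,\hat Y)$,
where $d$ is the Banach--Mazur distance. We call a Banach space $X$ a {\it
proper envelope} if it is isomorphic to $\hat Y$ for some non-locally convex
quasi-Banach space $Y$ with separating dual. Equivalently, $X$ has a dense
linear subspace $Y\ne X$ with a complete $p$-norm, such that the gauge of
$\conv B_Y$ is equivalent on $Y$ to the norm of $X$.

For a Banach space $X$ and $D>1$, let $m_D(X)$ be the supremum of the dimensions
$m$ of subspaces at distance at most $D$ from $\ell_1^m$. James's blocking
argument \cite{J} gives $m_{D^2}\le(m_D+1)^2$, so the finiteness of $m_D(X)$
does not depend on $D$. When it is finite, $X$ is called {\it B-convex}. As in
\cite{KL}, $\Delta S$ is the absolutely convex hull of a set $S$, and
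$$
\Delta_NS=\Big\{\frac1N\sum_{n=1}^N\lambda_ns_n\Big\},\qquad
\Gamma_\theta S=\Big\{(1-\theta)\sum_{n=0}^\infty\theta^n\lambda_ns_n\Big\},
$$
where $s_n\in S$, $|\lambda_n|\le1$ and $0<\theta<1$. The last set is the {\it
geometric hull} of $S$.

Which Banach spaces are proper envelopes? The question goes back to Shapiro; see
\cite{K} and the discussion in \cite{CCP}. The envelope of $\ell_p$ is $\ell_1$,
and the $\ell_2$-sum of the spaces $\ell_p^n$ has a reflexive envelope. Kalton
\cite{K} proved that a proper envelope is never B-convex. He also showed that
$c_0$ is a proper envelope, although it is not isometrically one \cite{CCP}.
These results suggest that the proper envelopes might be exactly the spaces
which are not B-convex. Kalton and Litvak \cite{KL} made Kalton's theorem
quantitative. They showed that a finite-dimensional $p$-normed space $Y$ has a
quotient close to a cube, of dimension at least $c_p\ln\delta_Y/\ln\ln\delta_Y$.
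They conjectured that $\ln\ln\delta_Y$ can be removed. They also conjectured
that if $B_X=\Delta S$, then $B_X\subset8\Gamma_\theta S$ for
$\theta=1-c/m_2(X)$.

Our main result, Theorem \ref{main}, is that the converse of Kalton's theorem
is false in a strong sense. {\it Every sequence of finite-dimensional normed
spaces is a $1$-unconditional decomposition of a reflexive space $X$ such that
no quotient of a subspace of $X$ is a proper envelope.} So no supply of
complemented finite-dimensional subspaces can make a space a proper envelope.
One choice of the sequence gives a space with cotype 2 and an unconditional
basis which contains $1$-complemented copies of all the $\ell_1^n$. Another
gives a space in which every Banach space is finitely representable. The space
is built in Section \ref{space} and the theorem is proved in Section
\ref{norming}. Section \ref{positive} shows how narrowly the converse fails:
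$\ell_2(X)$ is a proper envelope exactly when $X$ is not B-convex, and every
space with an unconditional basis and no finite cotype is a proper envelope.

The finite-dimensional results come first. In Section \ref{hulls} we show that
$B_X\subset K\Gamma_\theta S$ holds with $\theta=1-c/m_D(X)$ when $D>2K/(K-1)$,
and fails when $D<2K/(K-1)$ (Theorem \ref{threshold}). Thus the conjecture on
geometric hulls is false as stated, and becomes true when $2$ is replaced by any
number larger than $16/7$. In Section \ref{cubes} we prove the conjecture on
cubic quotients (Theorem \ref{cubic}).

For the finite-dimensional results we combine Maurey's sampling method \cite{P}
with the double sampling of Vapnik and Chervonenkis \cite{VC}, \cite{HW}, and
with a counting argument of the kind used in \cite{E} and \cite[Lemma 3.2]{KL}.
The space of Section \ref{space} belongs to the family introduced by
Schlumprecht \cite{Sc} and Gowers and Maurey \cite{GM}, \cite{G}. It uses the
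coding of Maurey and Rosenthal \cite{MR} and mixed Tsirelson parameters as in
\cite{AD}. In place of norming functionals we use quadratic forms. The new step
is to construct a single special sequence which works against all the elements
of an arbitrary norming set at once. All the estimates for the space are proved
here.

\section{Geometric hulls}\label{hulls}

In this section $S$ is a compact spanning subset of a finite-dimensional space,
and $X$ is the normed space with $B_X=\Delta S$. We write $\aco_NS$ for the set
of absolutely convex combinations of $N$ points of $S$.

Let $0<a,\eps<1$. We say that $s_1,\dots,s_m\in B_X$ are {\it
$(a,\eps)$-shattered} if for each $T\subset[m]$ there is $\phi_T\in B_{X^*}$ with
$$
\phi_T(s_i)\ge1-\eps\quad(i\in T),\qquad|\phi_T(s_i)|\le a\quad(i\notin T).
$$
Applying $\phi_T-\phi_{[m]\setminus T}$ with $T=\{i:t_i>0\}$, we then get
\begin{equation}\label{ell1}
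\Big\|\sum_{i=1}^mt_is_i\Big\|\ge\frac{1-a-\eps}2\sum_{i=1}^m|t_i|.
\end{equation}

\begin{Lem}\label{shatter}
Let $\eta=\eps/100$ and let $N$ be a positive multiple of $50$. Then either
\begin{equation}\label{step}
B_X\subset\frac\eta a\aco_NS+(1-\eta)B_X,
\end{equation}
or $S\cup(-S)$ contains more than $N/10$ vectors which are $(a,\eps)$-shattered.
\end{Lem}

\begin{proof}
Suppose that $x\in B_X$ is not in the right-hand side of \eqref{step}. For any
$s_1,\dots,s_N\in S\cup(-S)$ the separation theorem gives a functional $\phi$ of
norm one with $\phi(x)>1-\eta+(\eta/a)\max_i|\phi(s_i)|$. Hence
\begin{equation}\label{cert}
\phi(x)>1-\eta,\qquad\max_i|\phi(s_i)|\le a.
\end{equation}
Write $x=\mathbf E\xi$, where $\xi$ is a random vector with finitely many values
in $S\cup(-S)$. Let $\xi_i^0,\xi_i^1$, $i\le N$, be independent copies of $\xi$.
Call $\omega\in\{0,1\}^N$ {\it good} if there are $\phi\in B_{X^*}$ and
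$\tau\subset[N]$ with $|\tau|=49N/50$ such that
$$
\phi(\xi_i^{\omega_i})\ge1-\eps,\qquad|\phi(\xi_i^{1-\omega_i})|\le a
\qquad(i\in\tau).
$$
Fix $\omega$, condition on the vectors $\xi_i^{1-\omega_i}$, and choose $\phi$
for them as in \eqref{cert}. The variable $1-\phi(\xi)$ is non-negative and has
mean less than $\eta$. So $\phi(\xi_i^{\omega_i})<1-\eps$ has probability at most
$1/100$ for each $i$. By Markov's inequality, $\omega$ is good with probability
at least $1/2$. We may therefore fix the $\xi_i^0,\xi_i^1$ so that at least
$2^{N-1}$ points $\omega$ are good.

There are at most $(50e)^{N/50}\le2^{8N/50}$ possible sets $\tau$. Hence for one
of them the good $\omega$ which use it have at least
$$
2^{N-1}\,2^{-8N/50}\,2^{-N/50}\ge2^{4N/5}
$$
different restrictions to $\tau$. On the other hand,
$\sum_{i\le N/10}\binom Ni\le(10e)^{N/10}<2^{N/2}$. By the Sauer--Shelah theorem
\cite{Sa}, \cite{Sh}, there is $\sigma\subset\tau$ with $|\sigma|>N/10$ on which
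these restrictions take all $2^{|\sigma|}$ values. The vectors $\xi_i^1$,
$i\in\sigma$, are $(a,\eps)$-shattered.
\end{proof}

\begin{Thm}\label{threshold}
Let $K>1$ and $D>1$.\newline
(i) If $D>2K/(K-1)$, there is $c=c(K,D)>0$ such that
$\Delta S\subset K\Gamma_\theta S$ for every $S$, whenever
$1-c/m_D(X)\le\theta<1$.\newline
(ii) If $D<2K/(K-1)$, there are $C,\gamma>0$ with the following property. For
every large $N$ there is a set $S$ with $m_D(X)\le CN^{1-\gamma}$ for which
$\Delta S\subset K\Gamma_\theta S$ implies $1-\theta\le C/N$.
\end{Thm}

\medskip
\noindent
{\bf Remark.} The conjecture which follows Proposition 2.4 in \cite{KL} is the
case $K=8$, $D=2$. By (ii) it is false, and it stays false if $8$ is replaced by
any other constant. By (i) it holds for every $D>16/7$. Since
$m_4\le(m_2+1)^2$, part (i) also gives $\Delta S\subset8\Gamma_\theta S$ for
$\theta=1-c/m_2(X)^2$. The estimate in \cite{KL} has $(Cm_2)^{C\log\log(Cm_2)}$
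in place of $m_2^2$. We do not know the best exponent for $D=2$.

\begin{proof}
(i) Choose $a$ with $1/K<a<1-2/D$, and then $0<\eps<1$ with $a+\eps\le1-2/D$ and
$(1+\eps)^3\le Ka$. Put $N=50m_D(X)$. By \eqref{ell1} and Lemma \ref{shatter},
the inclusion \eqref{step} holds. Let $M=\lfloor\eta/(1-\theta)\rfloor$. If $c$
is small enough, then $M\ge N(1+\eps)/\eps$. Splitting each term $\lambda_is_i$
of an absolutely convex combination into $\lceil(M-N)|\lambda_i|\rceil$ equal
parts, we obtain
$$
\aco_NS\subset\frac M{M-N}\Delta_MS\subset(1+\eps)\Delta_MS.
$$
By iterating \eqref{step} we can now write any $x\in B_X$ as
$\sum_{n\ge0}t_ns_n$, with $s_n\in S$ and
$$
|t_n|\le\frac{(1+\eps)\eta}{aM}(1-\eta)^{\lfloor n/M\rfloor}.
$$
Since $\theta^M\ge1-\eta$, we have
$(1-\eta)^{\lfloor n/M\rfloor}\le\theta^n/(1-\eta)\le(1+\eps)\theta^n$. Also
$\eta\le(M+1)(1-\theta)\le(1+\eps)M(1-\theta)$. Thus
$|t_n|\le K(1-\theta)\theta^n$.

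(ii) Choose $0<a<1/K$ with $(1-a)/2<1/D$. Then choose $0<\eta,\lambda<1$ so that
$w=(1-a+\eta)/2$ is less than $\lambda/D$, and an integer $L$ with
$\lambda^L\le a$. The constants below depend only on these choices. Put
$R=N^{L/(2L+2)}$ and
$$
\mathcal T=\Big\{\tau\in[a-1,\eta]^N:\ \sum_i\tau_i=0\Big\},\qquad
\zeta_i=e_i-\frac1N\sum_{k=1}^Ne_k.
$$
Let $H_0=\mathbb R$ and $H_{l+1}=H_l\otimes\ell_2^N$, with Euclidean norm
$|\cdot|$. For $0\le l\le L$ let $B_l\subset H_l$ be the unit ball of the norm
$$
\|h\|_l=\max\Big(R^l|h|,\ \lambda^{-l}\sup_{\tau\in\mathcal T}
|\langle h,\tau^{\otimes l}\rangle|\Big).
$$
Since $|\tau|\le\sqrt N$ and $(\sqrt N/R)^L=R$, we have
\begin{equation}\label{hilb}
\|h\|_l\le\lambda^{-L}R^{l+1}|h|.
\end{equation}
In $H_0\oplus\dots\oplus H_L$ consider the symmetric set
$$
S=B_L\cup\{h+h\otimes\zeta_i:\ h\in B_l,\ 0\le l<L,\ i\in[N]\}.
$$
Averaging over $i$ shows that $B_l\subset\Delta S$ for all $l$. So $S$ is
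spanning, and $\|h\|_X\le\|h\|_l$ on $H_l$.

Suppose that the vector $1\in B_0$ equals
$K(1-\theta)\sum_n\theta^n\lambda_ns_n$, with $s_n\in S$ and $|\lambda_n|\le1$.
The first $n_0=\lfloor\eta N/2\rfloor$ of the $s_n$ involve at most $n_0$
indices $i$. Hence there is $\tau\in\mathcal T$ with $\tau_i=a-1$ for all these
indices. The functional $\phi=\sum_l\tau^{\otimes l}$ satisfies $\phi(1)=1$ and
$$
\phi(h+h\otimes\zeta_i)=(1+\tau_i)\langle h,\tau^{\otimes l}\rangle
\qquad(h\in H_l).
$$
Thus $|\phi|\le2$ on $S$, and $|\phi(s_n)|\le a$ for $n<n_0$. It follows that
$1\le Ka+2K\theta^{n_0}$. Since $Ka<1$, this gives $1-\theta\le C/N$.

It remains to estimate $m_D(X)$. We claim that for $y_1,\dots,y_m\in B_X$ and
independent random signs $\eps_u$,
\begin{equation}\label{rad}
\mathbf E\Big\|\sum_{u=1}^m\eps_uy_u\Big\|_X\le\frac w\lambda m+C_1R\sqrt m.
\end{equation}
By convexity we may assume that $y_u\in S$. So $y_u=h_u+h_u\otimes\zeta_{i_u}$
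with $h_u\in B_{l(u)}$, where the second term is absent if $l(u)=L$. Let
$U_l=\{u:l(u)=l\}$ and
$$
g_l=\sum_{u\in U_l}\eps_uh_u,\qquad
g_l'=\sum_{u\in U_l}\eps_uh_u\otimes\zeta_{i_u}\quad(l<L).
$$
Both $\mathbf E|g_l|$ and $\mathbf E|g_l'|$ are at most $R^{-l}\sqrt m$. By
\eqref{hilb}, $\mathbf E\|g_l\|_l\le\lambda^{-L}R\sqrt m$. The coordinates of
any $\tau\in\mathcal T$ are within $w$ of a fixed number of modulus at most one.
Therefore
$$
|\langle g_l',\tau^{\otimes(l+1)}\rangle|
=\Big|\sum_{u\in U_l}\eps_u\tau_{i_u}\langle h_u,\tau^{\otimes l}\rangle\Big|
\le\lambda^l\big(w|U_l|+\|g_l\|_l\big),
$$
and so $\|g_l'\|_{l+1}\le R^{l+1}|g_l'|+\lambda^{-1}(w|U_l|+\|g_l\|_l)$. Taking
expectations and summing over $l$ gives \eqref{rad}. For $m=m_D(X)$ the vectors
$y_u$ can be chosen so that the left-hand side of \eqref{rad} is at least $m/D$.
Since $w/\lambda<1/D$, we conclude that $m_D(X)\le CR^2=CN^{L/(L+1)}$.
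\end{proof}

\section{Cubic quotients}\label{cubes}

The shattered vectors in Lemma \ref{shatter} belong to $S\cup(-S)$, and not just
to its convex hull. This lets us read off a cubic quotient directly. We write
$B_\infty^k$ for the unit ball of $\ell_\infty^k$.

\begin{Thm}\label{cubic}
Let $Y$ be a finite-dimensional $p$-normed space, $0<p<1$, and suppose that
$A=(p^{1/p}\delta_Y/4)^{p/(1-p)}$ is at least $4^9$. Then
$m_4(\hat Y)\ge A/8000$, and $Y$ has a quotient $E$ with
$$
\dim E\ge\log_4A-8,\qquad d(E,\ell_\infty^{\dim E})\le2(4/p)^{1/p}.
$$
\end{Thm}

\medskip
\noindent
{\bf Remark.} The number $A$ is the one in \cite[Theorem 4.2]{KL}, where the
dimension obtained is $c\ln A/\ln\ln A$. The bound above is the one conjectured
there. For $Y=\ell_p^n$ the number $A$ is proportional to $n$. So the first
estimate has the right order and, as noted in \cite{KL}, so does the second.

\begin{proof}
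Choose a multiple $N$ of $50$ with $A/800\le N<A/400$. We apply Lemma
\ref{shatter} to $S=B_Y$, with $a=\eps=1/4$ and $\eta=1/400$. Note that
$\aco_NB_Y\subset N^{1/p-1}B_Y$ and $1-(1-\eta)^p\ge p\eta$. If \eqref{step}
held, then iteration and the $p$-triangle inequality would give
$$
\delta_Y\le\frac{N^{1/p-1}}{100}\Big(\frac{400}p\Big)^{1/p}
=4p^{-1/p}(400N)^{1/p-1}.
$$
This says that $A\le400N$, contrary to the choice of $N$. Hence there are
$(1/4,1/4)$-shattered vectors $s_1,\dots,s_m\in B_Y$ with $m>A/8000$. The first
assertion now follows from \eqref{ell1}.

Taking convex combinations of the $\phi_T$, we find for each $t\in[0,1]^m$ a
functional $\phi$ of norm at most one with $|\phi(s_i)-t_i|\le1/4$ for all $i$.
By taking differences we get, for each $t\in[-1,1]^m$, a functional of norm at
most $2$ with $|\phi(s_i)-t_i|\le1/2$. Let $k=\lfloor\log_4m\rfloor$, so that
$k\ge\log_4A-8$. Enumerate $\{\pm\frac14,\pm\frac34\}^k$ as $t^1,\dots,t^{4^k}$.
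Working one coordinate at a time, we obtain $\pi:Y\to\ell_\infty^k$ with
$\|\pi\|\le2$ and $\|\pi s_i-t^i\|_\infty\le1/2$ for $i\le4^k$. Hence
$B_\infty^k\subset\pi(B_Y)+\frac34B_\infty^k$. Since $1-(3/4)^p\ge p/4$, another
iteration gives
$$
(p/4)^{1/p}B_\infty^k\subset\pi(B_Y)\subset2B_\infty^k.
$$
So we may take $E=Y/\ker\pi$.
\end{proof}

\section{Spaces which are envelopes}\label{positive}

We now go in the other direction and use cubic quotients to produce non-convex
quasi-norms. Fix $0<p<1$. The first lemma is a finite version of the phenomenon
in Kalton's example \cite{K}. The set system comes from the theory of
pathological submeasures (cf.\ \cite{T}).

Let $\Omega_N$ be the family of all $N$-element subsets of $[2N]$. For
$i\in[2N]$ let $\chi_i\in\ell_\infty(\Omega_N)$ be the indicator function of
$\{T:i\notin T\}$. Then $\sum_i\chi_i=N\mathbf 1$, and we can define a $p$-norm
on $\ell_\infty(\Omega_N)$ by
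$$
\rho_N(y)=\inf\Big\{\Big(\sum_{i=1}^{2N}\|y_i\|_\infty^p\Big)^{1/p}:\
y=\sum_{i=1}^{2N}\chi_iy_i\Big\}.
$$

\begin{Lem}\label{rho}
We have $\rho_N(y)\ge\|y\|_\infty\ge\rho_N(\chi_iy)$ for all $y$ and $i$. The
unit cube is contained in $2\conv\{\rho_N\le1\}$, and
$\rho_N(\mathbf 1)\ge N^{1/p-1}$.
\end{Lem}

\begin{proof}
The first assertion is clear, and the second follows because $y$ is the average
of the vectors $2\chi_iy$. Suppose that $\mathbf 1=\sum\chi_iy_i$, and let $T$
consist of the $N$ indices for which $\|y_i\|_\infty$ is largest. Evaluation at
$T$ gives $\sum_{i\notin T}\|y_i\|_\infty\ge1$. Thus $\|y_i\|_\infty\ge1/N$ for
all $i\in T$, and $\sum\|y_i\|_\infty^p\ge N^{1-p}$.
\end{proof}

The next lemma is the usual pull-back construction.

\begin{Lem}\label{pull}
Let $\pi:X\to X_0$ be an operator between Banach spaces with $\|\pi\|\le1$ and
$B_{X_0}\subset\pi(2B_X)$. Let $Y_0$ be a dense subspace of $X_0$ with a complete
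$p$-norm, such that $B_{Y_0}\subset Y_0\cap B_{X_0}\subset C\conv B_{Y_0}$. Then
$Y=\pi^{-1}(Y_0)$ is dense in $X$, the $p$-norm
$\|x\|_Y=\max(\|x\|,\|\pi x\|_{Y_0})$ is complete, and
$$
B_Y\subset Y\cap B_X\subset(1+4C)\conv B_Y.
$$
In particular, if a quotient of $X$ is a proper envelope, then so is $X$.
\end{Lem}

\begin{proof}
Density holds because $\pi$ is open, and completeness is immediate. If
$x\in Y\cap B_X$, write $\pi x=C\sum\lambda_iy_i$, where $\sum\lambda_iy_i$ is a
convex combination of points of $B_{Y_0}$. Lift $y_i$ to $x_i\in2B_X$. Then
$\|x_i\|_Y\le2$. The vector $x-C\sum\lambda_ix_i$ lies in $\ker\pi$, so it has
$Y$-norm at most $1+2C$. Finally, $Y\ne X$ if $Y_0\ne X_0$.
\end{proof}

\begin{Thm}\label{yes}
Let $X$ be a Banach space.\newline
(i) $\ell_2(X)$ is a proper envelope if and only if $X$ is not B-convex.\newline
(ii) If $X$ has an unconditional basis and does not have finite cotype, then $X$
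is a proper envelope.
\end{Thm}

\begin{proof}
(i) If $X$ is B-convex then so is $\ell_2(X)$, and Kalton's theorem applies.
Suppose that $X$ is not B-convex, and let $k=|\Omega_N|$. Choose $2^k$ vectors
$y_i\in B_X$ with $\|\sum t_iy_i\|\ge\frac12\sum|t_i|$. Send them to the vertices
of $\frac12B_\infty^k$, and extend this map by the Hahn--Banach theorem. We get
$\pi:X\to\ell_\infty(\Omega_N)$ as in Lemma \ref{pull}. By Lemmas \ref{rho} and
\ref{pull}, there is an equivalent $p$-norm on $X$, defining a space $Y_N$, with
$$
B_{Y_N}\subset B_X\subset9\conv B_{Y_N},\qquad
\sup_{x\in B_X}\|x\|_{Y_N}\ge\tfrac12N^{1/p-1}.
$$
Let $Y$ be the $\ell_2$-sum of the $Y_N$. It is a $p$-Banach space, and it is
dense in $\ell_2(X)$. By taking products of convex combinations, we see that the
gauge of $\conv B_Y$ lies between $\|\cdot\|_{\ell_2(X)}$ and
$9\|\cdot\|_{\ell_2(X)}$ on finitely supported vectors. These are dense in $Y$,
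so the same is true on $Y$. The $p$-norm of $Y$ is not equivalent to the norm of
$\ell_2(X)$, so $Y$ is not locally convex.

(ii) We may assume that the basis is $1$-unconditional. A Banach lattice without
finite cotype contains the spaces $\ell_\infty^n$ almost isometrically, spanned
by disjoint vectors \cite[Section 1.f]{LT}. Applying this to the tails of the
basis, we find unit vectors $u_{N,T}$ ($N\ge1$, $T\in\Omega_N$) with pairwise
disjoint finite supports, such that $\|\sum_Tu_{N,T}\|\le2$ for each $N$. Let
$u_{N,T}^*$ be a norming functional supported in the support of $u_{N,T}$. Put
$$
\|x\|_Y=\max\Big(\|x\|,\ \sup_N\rho_N\big((u_{N,T}^*(x))_{T\in\Omega_N}\big)\Big).
$$
The vectors of $X$ for which this is finite form a $p$-Banach space. Let $Y$ be
the closure in it of the finitely supported vectors. Let $x\in B_X$ be finitely
supported, and choose $i_N\in[2N]$ independently and uniformly at random.
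Multiply $x$ by $\chi_{i_N}(T)$ on the support of $u_{N,T}$, and by $1/2$
elsewhere. The resulting random vector lies in $B_Y$ and has mean $x/2$. So the
gauge of $\conv B_Y$ lies between $\|\cdot\|$ and $2\|\cdot\|$ on $Y$. Since
$\|\sum_Tu_{N,T}\|_Y\ge N^{1/p-1}$, the space $Y$ is not locally convex.
\end{proof}

The proof of (i) gives arbitrarily non-convex equivalent $p$-norms, with
uniformly controlled envelopes, on every space which is not B-convex. The rest
of the paper shows that it may be impossible to combine them.

\section{A norm defined by quadratic forms}\label{space}

Let $(E_k)$ be a sequence of non-zero finite-dimensional normed spaces. Let $Z_0$
be the algebraic direct sum of the duals $E_k^*$, and write $z=(z_k)$ for its
elements. Supports are subsets of $\mathbb N$. An interval $I\subset\mathbb N$
also denotes the corresponding coordinate projection, and $P_h$ is the projection
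onto $[1,h]$. We write $I<J$ if $\max I<\min J$. Put
$$
\mu_j=2^{2^j},\qquad n_0=1,\qquad n_j=2\mu_j^2\,(2n_{j-1})^{2^{j+1}+1}
\qquad(j\ge1).
$$
Note that $\mu_{j+1}=\mu_j^2$.

For each $k$ fix a countable subset of $B_{E_k}$ which norms $E_k^*$. Let $G_k$
consist of the quadratic forms $z\mapsto z_k(e)^2$, with $e$ in this subset. Let
$\mathcal Q$ be the countable set of finite linear combinations of forms from
$\bigcup G_k$, with non-negative rational coefficients. Every $q\in\mathcal Q$ is
positive semidefinite and is additive on disjointly supported vectors.

Consider all tuples $(j;q_1,I_1,\dots,q_l,I_l)$ in which $j$ is odd, $l\ge0$,
$q_t\in\mathcal Q$, and $I_1<\dots<I_l$ are finite intervals. We enumerate them
so that each tuple comes after its initial segments. By induction we obtain an
{\it injective} map $\sigma$ from the tuples to the even positive integers, such
that $i=\sigma(j;q_1,I_1,\dots,q_l,I_l)$ satisfies $\mu_i\ge n_j^2$ and, if
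$l\ge1$,
\begin{equation}\label{sigma}
i>\sigma(j;q_1,I_1,\dots,q_{l-1},I_{l-1}),\qquad\mu_i\ge2^l\max I_l.
\end{equation}
Let $W$ and $W_j$, $j\ge1$, be the smallest subsets of $\mathcal Q$ with the
following properties.\newline
(a) $W$ contains $0$, every $G_k$ and every $W_j$, and is closed under rational
convex combinations.\newline
(b) If $j$ is even, $q_1,\dots,q_{n_j}\in W$, and $I_1<\dots<I_{n_j}$ are finite
intervals, then $W_j$ contains the form
\begin{equation}\label{oper}
z\mapsto\frac1{\mu_j}\sum_{l=1}^{n_j}q_l(I_lz).
\end{equation}
(c) If $j$ is odd, then $W_j$ contains the form \eqref{oper} provided that, for
every $l$, we have $q_l\in W_i$ with $i=\sigma(j;q_1,I_1,\dots,q_{l-1},I_{l-1})$.

By induction, $q(z)\le\sum\|z_k\|^2$ for all $q\in W$. Put
$$
\nu(z)=\sup_{q\in W}q(z),\qquad\nu_j(z)=\sup_{q\in W_j}q(z),\qquad
\nu_0(z)=\max_k\|z_k\|^2.
$$
Then $\|z\|=\nu(z)^{1/2}$ is a norm which agrees with the given one on each
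$E_k^*$. Let $Z$ be the completion of $Z_0$, and let $X=Z^*$. The spaces $E_k^*$
form a $1$-unconditional decomposition of $Z$. The functions $\nu$ and $\nu_j$
are subadditive on disjointly supported vectors and do not increase under
coordinate projections. Moreover,
\begin{equation}\label{implicit}
\nu(z)=\sup_{j\ge0}\nu_j(z),\qquad
\nu_j(z)\le\frac1{\mu_j}\sup_{I_1<\dots<I_{n_j}}\sum_{l=1}^{n_j}\nu(I_lz)
\quad(j\ge1),
\end{equation}
with equality when $j$ is even.

Subadditivity of $\nu$ is an upper $\ell_2$-estimate, so the decomposition is
shrinking. It is boundedly complete by the case of equality in \eqref{implicit},
since $n_j/\mu_j\to\infty$. Hence $X$ is reflexive, and $(E_k)$ is a
$1$-unconditional decomposition of $X$. By duality, if $j$ is even and
$x_1,\dots,x_n\in X$ have successive finite supports, with $n\le n_j$, then
\begin{equation}\label{upper}
\Big\|\sum_{l=1}^nx_l\Big\|^2\le\mu_j\sum_{l=1}^n\|x_l\|^2.
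\end{equation}

For $\xi\in X$ and $q\in W$ we write $\xi^2\le q$ if $\xi(z)^2\le q(z)$ for all
$z$. This implies $\|\xi\|\le1$.

\begin{Lem}\label{dominate}
Let $J$ be a finite interval. The vectors $\xi$ supported in $J$ which satisfy
$\xi^2\le q$ for some $q\in W$ are dense in $J(B_X)$.
\end{Lem}

\begin{proof}
These vectors form a symmetric set. By (a) and the convexity of the square, it is
closed under rational convex combinations. Let $z$ be supported in $J$ and let
$q\in W$ satisfy $q(z)>0$. If $q(\cdot,\cdot)$ is the associated bilinear form,
then the set contains the functional $z'\mapsto q(z,Jz')/q(z)^{1/2}$, whose value
at $z$ is $q(z)^{1/2}$. So the set norms $J(Z)$, and the bipolar theorem applies.
\end{proof}

We now prove the upper estimates. They are versions of the usual estimates for
rapidly increasing sequences \cite{GM}. We shall use the fact that two families
of successive intervals, of sizes $r$ and $n$, have at most $r+n$ intersecting
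pairs.

Let $v_1,\dots,v_n\in B_Z$ be supported in finite intervals $J_1<\dots<J_n$, and
put $u=\sum v_k$. For an interval $I$, let $\#I$ be the number of $k$ for which
$J_k$ meets $I$.

\begin{Lem}\label{split}
Let $n=n_j$ and $\mu_j^{-2}\le\alpha\le1$. Suppose that
$\nu_i(Iu)\le2+\alpha\,\#I$ for all $i\ge j$ and all intervals $I$. Then
$$
\nu(u)\le2\alpha n_j,\qquad\nu_i(u)\le2\alpha n_j/\mu_i\quad(1\le i<j).
$$
\end{Lem}

\begin{proof}
Put $b=2n_{j-1}$ and $\alpha_d=\max(\alpha,2^{-d})$. We show by induction on $d$
that
\begin{equation}\label{ind}
\nu(Iu)\le2b^d+\alpha_d\,\#I\quad\text{for all intervals }I.
\end{equation}
For $d=0$ this follows from subadditivity. Assume it for $d$. For $1\le i<j$,
\eqref{implicit} gives
\begin{equation}\label{low}
\nu_i(Iu)\le\frac1{\mu_i}\big(2n_ib^d+\alpha_d(\#I+n_i)\big)
\le\frac1{\mu_i}\big(2b^{d+1}+\alpha_d\,\#I\big).
\end{equation}
We have $\alpha_d/\mu_i\le\alpha_{d+1}$ and $\nu_0(Iu)\le1$, and the indices
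$i\ge j$ are covered by the hypothesis. So \eqref{ind} holds for $d+1$. Now take
$d=2^{j+1}$. Then $\alpha_d=\alpha$ and $2b^{d+1}=n_j/\mu_j^2\le\alpha n_j$, and
the lemma follows from \eqref{ind} and \eqref{low}.
\end{proof}

We call the sequence $(v_k)$ {\it rapid} if there are integers $i_1<\dots<i_n$
with
$$
\nu_i(v_k)\le1/\mu_i\quad(1\le i<i_k),\qquad
\mu_{i_{k+1}}\ge2^k\max J_k\quad(k<n).
$$

\begin{Lem}\label{rapid}
If $(v_k)$ is rapid, then $\nu_i(Iu)\le2+\#I/\mu_i$ for all $i\ge1$ and all
intervals $I$. If also $n=n_j$, then $u'=(\mu_j/n_j)^{1/2}u$ satisfies
$$
\nu(u')\le2,\qquad\nu_i(u')\le2/\mu_{\min(i,j)}\quad(i\ge1,\ i\ne j).
$$
\end{Lem}

\begin{proof}
If $i_{k+1}\le i$, then $\nu_i(v_k)\le\max J_k/\mu_i\le2^{-k}$. If $i<i_k$, then
$\nu_i(v_k)\le1/\mu_i$. At most one $k$ is of neither kind, and for it
$\nu_i(v_k)\le1$. Summing gives the first assertion. Lemma \ref{split}, with
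$\alpha=1/\mu_j$, now gives the bounds for $\nu(u')$ and for $i<j$. For $i>j$ the
first assertion gives $\nu_i(u')\le2\mu_j/n_j+1/\mu_j\le2/\mu_j$.
\end{proof}

An {\it average} over finite intervals $I_1<\dots<I_r$ is a vector
$v=r^{-1/2}(v_1+\dots+v_r)$, where $v_i\in B_Z$ is supported in $I_i$. The
averages over given intervals form a compact convex symmetric set. By
subadditivity and \eqref{implicit}, each of them satisfies
\begin{equation}\label{aver}
\nu(v)\le1,\qquad\nu_j(v)\le\frac{r+n_j}{r\mu_j}\le\frac2{\mu_j}\quad
\text{if }j\ge1\text{ and }n_j\le r.
\end{equation}

\section{Norming sets}\label{norming}

Let $V$ be a closed subspace of the space $X$ of Section \ref{space}, and let
$S\subset B_V$ be a set whose linear span is dense in $V$. Put $C_N=N\Delta_NS$.
These symmetric sets increase with $N$, their union is the span of $S$, and
$C_N+C_M=C_{N+M}$. Up to and including Proposition \ref{key} we assume that
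\begin{equation}\label{H}
\text{for every $N$ there is $x\in B_V$ with }\dist(x,C_N)>1/2.
\end{equation}
We shall deduce that $S$ is not norming. The first two lemmas let us move this
hypothesis to intervals lying far to the right.

\begin{Lem}\label{head}
Given $h\in\mathbb N$ and $\eps>0$, there is $L$ such that for each $x\in B_V$
some $w\in C_L\cap B_V$ satisfies $\|P_h(x-w)\|\le\eps$.
\end{Lem}

\begin{proof}
The set $P_h(B_V)$ is totally bounded, and the span of $S$ meets $B_V$ in a dense
subset of $B_V$.
\end{proof}

\begin{Lem}\label{local}
Given $N,h\in\mathbb N$ and $b,t>0$, there is $N'$ with the following property.
If $x\in bB_V$ and $\dist(x,C_{N'})>3t$, then $\dist(Ix,IC_N)>t$ for $I=(h,M]$
and all large $M$.
\end{Lem}

\begin{proof}
Let $K=\{y\in V:\|y\|\le b+N,\ \|y-P_hy\|\le1.3t\}$. Choose a finite set
$K_0\subset K$ such that $P_hK_0$ is $0.2t$-dense in $P_hK$. Choose $L$ so that
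each point of $K_0$ is within $0.2t$ of $C_L$. Then each point of $K$ is within
$3t$ of $C_L$. Take an even $j$ with $(b+N)(\mu_j/n_j)^{1/2}\le0.1t$, and put
$N'=n_jN+L$.

The number $\dist(Ix,IC_N)$ is non-decreasing in $M$. Suppose that it never
exceeds $t$. Then we can choose inductively $h<M_1<M_2<\dots$ and $y_i\in C_N$
with
$$
\|(h,M_i](x-y_i)\|\le1.1t,\qquad\|(M_{i+1},\infty)(x-y_i)\|\le0.1t.
$$
The remaining pieces $(M_i,M_{i+1}](x-y_i)$ have successive supports and norms at
most $b+N$. By \eqref{upper}, the mean of the first $n_j$ of them has norm at
most $0.1t$. If $\bar y\in C_{n_jN}$ is the mean of $y_1,\dots,y_{n_j}$, it
follows that $x-\bar y\in K$. Hence $\dist(x,C_{N'})\le3t$.
\end{proof}

Next we apply James's blocking argument to the distances from the sets $C_N$.

\begin{Lem}\label{james}
Given $r,h,N\in\mathbb N$ and $\eps>0$, there are finite intervals
$I_1<\dots<I_r$ to the right of $h$, and $x\in B_V$ with $\|P_hx\|\le\eps$, such
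that the following holds. For every $A\subset S$ with $|A|\le N$ there is an
average $v$ over $I_1,\dots,I_r$ with
$$
x(v)\ge1/20,\qquad|s(v)|\le\eps\quad(s\in A).
$$
\end{Lem}

\begin{proof}
Call $y\in V$ an {\it $(R,h',\eps')$-sum} if it is within $\eps'$ of a sum of $R$
vectors of $B_X$ which are supported in successive finite intervals to the right
of $h'$. Put
$$
\beta(R)=\inf_{N',h',\eps'}\ \sup\{\dist(y,C_{N'}):\ y\text{ is an
$(R,h',\eps')$-sum}\}.
$$
We have $\beta(1)\ge1/4$. Indeed, given $N',h',\eps'$, take $L$ from Lemma
\ref{head} for $h'$ and $\eps'$. By \eqref{H} there is $x\in B_V$ with
$\dist(x,C_{2N'+L})>1/2$. If $w$ is as in that lemma, then $(x-w)/2$ is a
$(1,h',\eps')$-sum at distance more than $1/4$ from $C_{N'}$.

On the other hand, let $j$ be even with $2n_{j-1}\ge r$, and let $d=2^{j+1}$.
Then $r^d\le n_j$, and \eqref{upper} gives
$\beta(r^d)\le\mu_j^{1/2}r^{d/2}<\frac14(2\sqrt r)^d$. Hence there is a first
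power $R$ in the sequence $1,r,r^2,\dots$ with $\beta(rR)<2\sqrt r\,\beta(R)$,
and for it $\beta=\beta(R)\ge1/4$. Choose $N^*,h^*,\eps^*$ so that
\begin{equation}\label{star}
\dist(y,C_{N^*})<2\sqrt r\,\beta\quad\text{for every $(rR,h^*,\eps^*)$-sum }y.
\end{equation}
Now take $L$ from Lemma \ref{head} for $h$ and $\eps$, and an integer
$T\ge4r\beta/\eps$. Put
$$
N_1=N^*+\lceil2\sqrt r\,\beta\rceil L+TN,\qquad
\eps_1=\min\big(1,\ \eps^*/r,\ \beta/(20r)\big).
$$

We choose $x_i\in V$ and $I_i$ inductively. Let $h_1=\max(h,h^*)$, and
$h_i=\max I_{i-1}$ for $i>1$. Take $N'$ from Lemma \ref{local} for $N_1$, $h_i$,
$b=R+1$ and $t=\beta/4$. By the definition of $\beta$, there is an
$(R,h_i,\eps_1)$-sum $x_i$ with $\dist(x_i,C_{N'})>3\beta/4$. Choose
$I_i=(h_i,M]$ so long that it contains the $R$ intervals belonging to $x_i$, and
\begin{equation}\label{far}
\dist(I_ix_i,I_iC_{N_1})>\beta/4.
\end{equation}

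The vector $y=\sum x_i$ is an $(rR,h^*,\eps^*)$-sum, and
$\|I_i(y-x_i)\|\le\beta/20$ for each $i$. By \eqref{star} there is
$w_1\in C_{N^*}$ such that $y'=(y-w_1)/(2\sqrt r\,\beta)$ lies in $B_V$. Choose
$w_2\in C_L\cap B_V$ with $\|P_h(y'-w_2)\|\le\eps$, and put $x=(y'-w_2)/2$. Then
$x\in B_V$, $\|P_hx\|\le\eps$, and
$$
4\sqrt r\,\beta x=y-w_1-2\sqrt r\,\beta w_2.
$$
From \eqref{far} and the choice of $N_1$ we get
$\dist(4\sqrt r\,\beta I_ix,I_iC_{TN})>\beta/5$.

Let $A\subset S$ with $|A|\le N$. The set $C_{TN}$ contains the convex set
$\{\sum_{s\in A}a_ss:|a_s|\le T\}$. By the separation theorem in $I_i(X)$, there
is $v_i\in B_Z$, supported in $I_i$, with
$$
4\sqrt r\,\beta\,x(v_i)>\frac\beta5+T\sum_{s\in A}|s(v_i)|.
$$
Thus $x(v_i)>1/(20\sqrt r)$, and $|s(v_i)|\le4\sqrt r\,\beta/T\le\eps/\sqrt r$
for $s\in A$. The average $v=r^{-1/2}\sum v_i$ has the required properties.
\end{proof}

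The average in Lemma \ref{james} depends on $A$. The next lemma, an energy
increment argument, makes this dependence almost invisible to one quadratic form.
This is the reason for defining the norm by quadratic forms.

\begin{Lem}\label{stable}
Given $r,h\in\mathbb N$ and $0<\eps\le1/100$, there are a finite interval $J$ to
the right of $h$, a form $q\in W$, a vector $\xi\in X$ supported in $J$, and
averages $v$ and $v^s$ $(s\in S)$, all over the same $r$ subintervals of $J$,
such that\newline
(i) $\xi^2\le q$, \ $\dist(\xi,V)\le3\eps$ \ and \ $\xi(v)\ge1/50$;\newline
(ii) $|s(v^s)|\le\eps$ \ and \ $q(v-v^s)\le\eps$ \ for every $s\in S$.
\end{Lem}

\begin{proof}
Apply Lemma \ref{james} with $N\ge1+1/\eps$. Choose $J=(h,M]$ containing the
$I_i$, with $\|x-Jx\|\le2\eps$. By Lemma \ref{dominate} there are $q\in W$ and
$\xi$ supported in $J$ with $\xi^2\le q$ and $\|x-\xi\|\le3\eps$.

For $|A|\le N$, let $\Phi(A)$ be the set of all averages which satisfy the
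conclusion of Lemma \ref{james}. It is non-empty, compact and convex, and it
shrinks as $A$ grows. The minimum of $q$ on $\Phi(A)$ lies in $[0,1]$. Start with
$A=\emptyset$, and adjoin an element of $S$ whenever this raises the minimum by
more than $\eps$. The process stops with $|A|<1/\eps$. Let $v$ minimize $q$ on
$\Phi(A)$, and let $v^s$ minimize $q$ on $\Phi(A\cup\{s\})$. Since
$v^s\in\Phi(A)$, minimality gives $q(v,v^s-v)\ge0$. Hence
$$
q(v^s-v)\le q(v^s)-q(v)\le\eps.
$$
Finally, $\xi(v)\ge1/20-3\eps\ge1/50$.
\end{proof}

\begin{Prop}\label{key}
For every sufficiently large odd $j$ there is $u\in Z$ with
$$
\sup_{x\in B_V}x(u)\ge\frac1{200}\Big(\frac{n_j}{\mu_j}\Big)^{1/2},\qquad
\sup_{s\in S}|s(u)|\le\frac{9\sqrt{n_j}}{\mu_j}.
$$
\end{Prop}

\begin{proof}
We construct forms $Q_l$ and intervals $H_l$, $l\le n_j$, by induction. Suppose
that the first $l-1$ pairs have been chosen. Put
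$$
j_l=\sigma(j;Q_1,H_1,\dots,Q_{l-1},H_{l-1}),\qquad\mu=\mu_{j_l},\qquad n=n_{j_l}.
$$
Apply Lemma \ref{stable} $n$ times with $\eps=1/(100n_jn)$. We obtain
$J_k,q_k,\xi_k,v_k,v_k^s$ for $k\le n$, where $J_1<\dots<J_n$ lie to the right of
$H_{l-1}$. At the $k$th application we take $r=n_{i_k}$, with the integers
$i_1<i_2<\dots$ chosen so that $\mu_{i_{k+1}}\ge2^k\max J_k$. Let $H_l$ be the
smallest interval containing all the $J_k$, and put
\begin{gather*}
Q_l(z)=\frac1\mu\sum_kq_k(J_kz),\qquad\eta_l=(\mu n)^{-1/2}\sum_k\xi_k,\\
u_l=(\mu/n)^{1/2}\sum_kv_k,\qquad u_l^s=(\mu/n)^{1/2}\sum_kv_k^s.
\end{gather*}
Then $Q_l\in W_{j_l}$, and $\eta_l(z)^2\le Q_l(H_lz)$ by the Cauchy--Schwarz
inequality. Lemma \ref{stable} gives, for every $s\in S$,
\begin{equation}\label{data}
\begin{gathered}
\eta_l(u_l)\ge1/50,\qquad\dist(\eta_l,V)\le1/n_j,\\
|s(u_l^s)|\le1/n_j,\qquad Q_l(u_l-u_l^s)\le1/n_j.
\end{gathered}
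\end{equation}
The vectors $v_k$ and $(v_k-v_k^s)/2$ are averages over $n_{i_k}$ intervals. By
\eqref{aver}, the sequences $(v_k/3)$ and $((v_k-v_k^s)/3)$ are rapid. So Lemma
\ref{rapid} shows that $\|u_l\|\le5$, and that $w_l^s=(u_l-u_l^s)/5$ satisfies
\begin{equation}\label{exact}
\nu(w_l^s)\le1,\qquad\nu_i(w_l^s)\le1/\mu_{\min(i,j_l)}\quad(i\ge1,\ i\ne j_l).
\end{equation}
This completes the induction. Note that $Q_l$ and $H_l$ do not depend on $s$.

Put $u=\sum_lu_l$ and $\eta=(\mu_jn_j)^{-1/2}\sum_l\eta_l$. By (c) the form
$\mu_j^{-1}\sum_lQ_l(H_lz)$ belongs to $W_j$. It dominates $\eta^2$, so
$\|\eta\|\le1$. By \eqref{data}, $\eta(u)\ge\frac1{50}(n_j/\mu_j)^{1/2}$, and
there is $x\in V$ with $\|x-\eta\|\le n_j^{-1/2}$. Since $\|u\|\le5\sqrt{n_j}$,
we have
$$
\|x\|\le2,\qquad x(u)\ge\frac1{50}\Big(\frac{n_j}{\mu_j}\Big)^{1/2}-5.
$$
This gives the first estimate when $j$ is large.

Now fix $s\in S$ and put $w=\sum_lw_l^s$. We claim that $\nu_j(w)\le1$. Every
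$Q'\in W_j$ has the form $Q'(z)=\mu_j^{-1}\sum_tQ_t'(H_t'z)$, where
$Q_t'\in W_{j_t'}$ and $j_t'=\sigma(j;Q_1',H_1',\dots,Q_{t-1}',H_{t-1}')$. Thus
$$
\mu_jQ'(w)=\sum_{t,l=1}^{n_j}Q_t'(H_t'w_l^s).
$$
If $j_t'\ne j_l$, the corresponding term is at most $1/n_j^2$, by \eqref{exact}
and the choice of $\sigma$. If $j_t'=j_l$, then $t=l$ and the first $l-1$ pairs
of the two sequences coincide, because $\sigma$ is injective. Hence for all such
$l$ except the largest we have $Q_l'=Q_l$, and the term is at most $1/n_j$ by
\eqref{data}. The largest such $l$ contributes at most $1$. Altogether
$Q'(w)\le3/\mu_j\le1$, which proves the claim.

By \eqref{sigma} and \eqref{exact}, the sequence $(w_l^s)$ is rapid, with
intervals $H_l$ and integers $j_l$. Lemma \ref{rapid} gives
$\nu_i(Iw)\le2+\mu_j^{-2}\,\#I$ for all $i>j$. By the claim, this also holds for
$i=j$. Lemma \ref{split}, with $\alpha=\mu_j^{-2}$, now yields
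$\nu(w)\le2n_j/\mu_j^2$. Since $u=5w+\sum_lu_l^s$, we conclude that
$$
|s(u)|\le5\|w\|+\sum_l|s(u_l^s)|\le\frac{8\sqrt{n_j}}{\mu_j}+1
\le\frac{9\sqrt{n_j}}{\mu_j}.
$$
\end{proof}

\begin{Thm}\label{main}
Let $(E_k)$ be any sequence of non-zero finite-dimensional normed spaces. There
is a reflexive Banach space $X$, having $(E_k)$ as a $1$-unconditional
decomposition, with the following properties.\newline
(i) Let $V$ be a closed subspace of $X$, let $Y$ be a quasi-Banach space, and let
$T:Y\to V$ be a bounded operator whose adjoint is bounded below. Then $T$ is
onto.\newline
(ii) No quotient of a subspace of $X$ is a proper envelope.\newline
If $E_k=\ell_1^k$, then $X$ can be chosen to have cotype $2$ and a
$1$-unconditional basis.
\end{Thm}

\medskip
\noindent
{\bf Remark 1.} The choices $E_k=\ell_1^k$ and $E_k=\ell_\infty^k$ both give
spaces which are not B-convex and are not proper envelopes. The first has an
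unconditional basis, and the second does not have finite cotype. So neither
hypothesis in Theorem \ref{yes}(ii) can be dropped, even if we assume that the
space is not B-convex.

\noindent
{\bf Remark 2.} For $E_k=\ell_\infty^k$, the spaces $X$ and $\ell_2(X)$ are
finitely representable in each other. By Theorem \ref{yes}(i), only the second is
a proper envelope. Thus proper envelopes cannot be characterized by their
finite-dimensional subspaces.

\begin{proof}
Let $X$ be the space of Section \ref{space}.

(i) We may assume that $Y$ is $p$-normed and that $\|T\|\le1$. Put $S=T(B_Y)$.
The hypothesis on $T^*$ gives $c>0$ such that
$$
\sup_{s\in S}|\phi(s)|\ge c\|\phi\|\qquad(\phi\in V^*).
$$
In particular, the span of $S$ is dense in $V$. If \eqref{H} held, we could take
for $\phi$ the restriction to $V$ of the vector $u$ in Proposition \ref{key}.
This would give $c\le1800\mu_j^{-1/2}$ for all large odd $j$, which is absurd.
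So \eqref{H} fails, and there is $N$ with
$$
B_V\subset C_N+\tfrac34B_V\subset T(N^{1/p}B_Y)+\tfrac34B_V.
$$
Hence every $x\in B_V$ can be written as $\sum_{k\ge0}(3/4)^kTy_k$ with
$\|y_k\|\le N^{1/p}$. The series $\sum(3/4)^ky_k$ converges in $Y$, and so
$x\in T(Y)$.

(ii) Suppose that a closed subspace $V$ is a proper envelope, and let $Y\ne V$ be
the corresponding dense subspace. The inclusion $Y\to V$ satisfies the hypothesis
of (i) and is not onto, a contradiction. The statement for quotients of subspaces
now follows from Lemma \ref{pull}.

Finally, if $E_k=\ell_1^k$, we use the unit vector basis of $E_k$ to define
$G_k$. Then all the forms in $W$ are diagonal. So the coordinate vectors form a
$1$-unconditional basis of $Z$, and $Z$ is $2$-convex with constant one. Its dual
$X$ is therefore $2$-concave, and hence has cotype $2$
\cite[Sections 1.d--1.f]{LT}.
\end{proof}

\end{document}
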